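\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{alphatheorem}{Theorem}
\newtheorem{alphacorollary}[alphatheorem]{Corollary}
\renewcommand\thealphatheorem{\Alph{alphatheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator\Bl{Bl}
\DeclareMathOperator\HH{H}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\NS{NS}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\ev{ev}
\DeclareMathOperator\pr{pr}
\newcommand\Db{\mathbf{D}^{\mathrm{b}}}
\newcommand\PP{\mathbb{P}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cI{\mathcal{I}}
\newcommand\cK{\mathcal{K}}
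\newcommand\cN{\mathcal{N}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\kk{\mathbf{k}}

\title{Blowups of projective space and the Fano visitor problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The derived category of a smooth projective variety embeds in that of the blowup of projective space along it. For curves and many K3 surfaces, standard flips connect this blowup to a Fano variety. It has been proposed that the same happens for every variety in a sufficiently positive embedding, which would answer Bondal's Fano visitor question, and Tevelev conjectured the weaker statement that the blowup is log Fano.

  We show that this conjecture fails for every variety of dimension at least~4 and every sufficiently positive embedding, including Veronese embeddings. We also give counterexamples in dimensions~2 and~3. The obstruction comes from an abelian surface in~$\PP^7$, and is transported to an arbitrary variety by trace maps.
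\end{abstract}

\section{Introduction}

\subsection*{Fano visitors and flips}
A smooth projective variety~$X$ is a \emph{Fano visitor} if~$\Db(X)$ admits a fully faithful functor to the derived category of a smooth projective Fano variety. Bondal asked whether every~$X$ has this property. The answer is positive for curves \cite{narasimhan}, complete intersections \cite{kkll} and Fano varieties of lines on smooth cubic hypersurfaces \cite{bfr}, among others.

There is one construction which can be attempted for an arbitrary~$X$. For a very ample line bundle~$L$, write
\begin{equation}
  \Bl(X,L):=\Bl_X\PP\bigl(\HH^0(X,L)^\vee\bigr).
\end{equation}
When~$X$ has codimension at least~2, Orlov's blowup formula embeds~$\Db(X)$ in~$\Db(\Bl(X,L))$. This blowup is rarely Fano, because its canonical divisor is usually positive on secant lines. But the inverse of a standard flip enlarges the derived category \cite{bondal-orlov}, with a complement described by Belmans--Fu--Raedschelders \cite{bfr}. So one can try to remove the secant varieties one at a time, until a Fano variety is reached.

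For curves this works: the intermediate varieties are Thaddeus' moduli spaces of stable pairs \cite{thaddeus}, see \cite{tevelev-torres} for their derived categories. In higher dimension the first flip was constructed by Vermeire \cite{vermeire}, and Martinez \cite{martinez} constructed a sequence of flips for Veronese surfaces. Building on \cite{arcara-bertram,fmos}, Aravena \cite{aravena} carried out the programme for K3 surfaces of Picard rank one and genus~$g\geq4$. He reaches a Fano variety if~$g\not\equiv3\bmod4$, and a weak Fano variety otherwise.

\subsection*{The log Fano conjecture}
Aravena proposes that such a sequence of flips exists for every smooth projective variety, embedded by a sufficiently positive adjoint line bundle. This would answer Bondal's question in full. He also records the following necessary condition, due to Tevelev \cite[conjecture~1]{aravena}. Recall that~$Y$ is \emph{log Fano} if there is an effective~$\mathbb{Q}$-divisor~$\Delta$ such that~$(Y,\Delta)$ is klt and~$-(\mathrm{K}_Y+\Delta)$ is ample.

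\begin{conjecture}[Tevelev]
  \label{conjecture:tevelev}
  Let~$X$ be a smooth projective variety and~$\Lambda$ a sufficiently positive line bundle. Then~$\Bl(X,\omega_X\otimes\Lambda)$ is log Fano.
\end{conjecture}

Our main result is that from dimension~4 onwards the opposite is true, without exception.

\begin{alphatheorem}
  \label{theorem:main}
  Let~$X$ be a smooth projective variety of dimension at least~4. There is a line bundle~$\Lambda_0$ on~$X$ with the following property: whenever~$\Lambda\otimes\Lambda_0^{-1}$ is nef, the line bundle~$\omega_X\otimes\Lambda$ is very ample and~$\Bl(X,\omega_X\otimes\Lambda)$ is not log Fano.
\end{alphatheorem}

For instance, for~$n\geq4$ and~$d\gg0$, the blowup along the~$d$th Veronese embedding of~$\PP^n$ is not log Fano. On the way we obtain a statement without restriction on the dimension.

\begin{alphatheorem}
  \label{theorem:abelian}
  Let~$X$ be a smooth projective variety which contains, or is, an abelian surface of Picard rank one. Let~$\cO_X(1)$ be very ample. Then~$\Bl(X,\cO_X(4r^2))$ is not log Fano for all integers~$r\gg0$.
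\end{alphatheorem}

Thus conjecture~\ref{conjecture:tevelev} fails in every dimension at least~2. The consequence for the Fano visitor problem does not depend on the type of flips one allows.

\begin{alphacorollary}
  \label{corollary:no-flips}
  Let~$(X,L)$ be one of the embedded varieties in theorem~\ref{theorem:main} or theorem~\ref{theorem:abelian}. No weak Fano variety with klt singularities is isomorphic to~$\Bl(X,L)$ in codimension one. More generally, none admits a birational contraction or a surjective morphism onto~$\Bl(X,L)$.
\end{alphacorollary}

These results rule out the proposed construction, but they do not decide Bondal's question, since a Fano host need not come from this blowup. They also leave conjecture~\ref{conjecture:tevelev} undecided for most individual surfaces and threefolds, for instance for~$\PP^3$.

\subsection*{Curves meeting secant varieties}
The cotangent bundle of a Fano variety cannot be nef on a curve. In section~\ref{section:criterion} we prove a version of this which applies when~$\Bl(X,L)$ is only log Fano, and when the curve passes through high secant varieties of~$X$. Such a curve would naturally live on a model obtained after many flips. The criterion is phrased in terms of a finite subset of~$X\times B$, for a curve~$B$, so that this model never has to be constructed.

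In section~\ref{section:abelian} we find such a subset for an abelian surface embedded in~$\PP^7$. In section~\ref{section:containing} we move it along an isogeny and a closed immersion, which proves theorem~\ref{theorem:abelian} and covers~$\PP^n$ for~$n\geq4$. In section~\ref{section:arbitrary} we pull it back along a finite morphism~$X\to\PP^n$.

\paragraph{Conventions}\quad
We work over~$\mathbb{C}$, except in lemma~\ref{lemma:leading-term}. Varieties and curves are irreducible, and~$\PP(V)$ parametrises lines in~$V$. We often use two facts about vector bundles on a smooth projective curve: an extension of nef bundles is nef, and so is a bundle which receives a generically surjective morphism from a nef bundle.

\section{An obstruction to being log Fano}
\label{section:criterion}
Let~$X$ be a smooth projective variety of dimension~$n$, and~$L$ a very ample line bundle. Put
\begin{equation}
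  W:=\HH^0(X,L),\qquad V:=W^\vee,\qquad N:=\dim W,
\end{equation}
and assume~$N\geq n+3$. For~$x\in X$, let~$\hat T_x\subset V$ be the tangent space to the affine cone over~$X$ along the line~$x$. It has dimension~$n+1$. Let~$\beta\colon\Bl(X,L)\to\PP(V)$ be the blowup, $H$ the pullback of the hyperplane class and~$E$ the exceptional divisor. The canonical divisor is~$-NH+(N-n-2)E$.

Consider a triple~$(B,S,Z)$, where~$B$ is a smooth projective curve, $S$ is a line bundle on~$B$, and~$Z\subset X\times B$ is a nonempty finite set with its reduced structure. Write~$Z_b\subset X$ for the fibre over~$b\in B$. For a vector bundle~$\cF$ on~$X$ and~$i=1,2$ we set
\begin{equation}
  \cK_i(\cF):=\pr_{B,*}\bigl(\cI_Z^i\otimes(\cF\boxtimes S)\bigr)\subset\HH^0(X,\cF)\otimes S.
\end{equation}
This is a vector bundle on~$B$, and the inclusion is an isomorphism at the generic point.

\begin{definition}
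  \label{definition:obstruction}
  The triple~$(B,S,Z)$ is an \emph{obstruction} for~$(X,L)$ if the following hold.
  \begin{enumerate}[label=(\alph*)]
    \item\label{condition:poles} There is a rational section~$v$ of~$V\otimes S^{-1}$ whose polar part at every~$b\in B$ is of the form~$t^{-1}\sum_{x\in Z_b}\hat x$. Here~$S$ is trivialised near~$b$, $t$ is a local parameter, and~$\hat x$ is a nonzero vector on the line~$x$.
    \item\label{condition:jets} For every~$b\in B$ the subspaces~$\hat T_x$, for~$x\in Z_b$, are linearly independent. Equivalently, $W$ surjects onto the~1-jets of~$L$ along~$Z_b$.
    \item\label{condition:nef} The bundle~$\cK_2(L)$ is nef.
  \end{enumerate}
\end{definition}

By Serre duality on~$B$, condition~\ref{condition:poles} is the Cayley--Bacharach property of~$Z$ with respect to~$L\boxtimes(\omega_B\otimes S)$. The main result of this section is the following.

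\begin{proposition}
  \label{proposition:criterion}
  If~$(X,L)$ has an obstruction, then~$\Bl(X,L)$ is not log Fano.
\end{proposition}

\subsection{The local structure}
Assume~\ref{condition:poles} and~\ref{condition:jets}, and abbreviate~$\cK:=\cK_2(L)$. A series~$\sigma_0+t\sigma_1+\dots\in W[[t]]$ lies in the completed stalk of~$\cK$ at~$b$ if and only if
\begin{equation}
  \label{equation:stalk}
  \sigma_0(\hat T_x)=0\quad\text{and}\quad\sigma_1(\hat x)=0\qquad\text{for all }x\in Z_b.
\end{equation}
By~\ref{condition:jets} these conditions are independent, so
\begin{equation}
  \label{equation:degree}
  \deg\cK=N\deg S-(n+2)|Z|.
\end{equation}
The next lemma explains why~$\cK$ plays the role of a cotangent bundle.

\begin{lemma}
  \label{lemma:euler}
  Let~$B\subset\Bl(X,L)$ be a smooth curve meeting~$E$ transversally in a nonempty finite set. Put~$S:=\cO_B(E-H)$ and~$Z:=\{(\beta(b),b)\mid b\in B\cap E\}$. Then~\ref{condition:poles} and~\ref{condition:jets} hold, and there is an exact sequence
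  \begin{equation}
    0\to\Omega_{\Bl(X,L)}|_B\to\cK\xrightarrow{v}\cO_B\to0.
  \end{equation}
\end{lemma}

\begin{proof}
  Take for~$v$ the tautological section of~$V\otimes\cO_B(H)=V\otimes S^{-1}(E)$. Then~\ref{condition:poles} and~\ref{condition:jets} are clear. The Euler sequence identifies the kernel of~$v\colon W\otimes S\to\cO_B(E)$ with~$\beta^*\Omega_{\PP(V)}(E)|_B$, which proves the statement away from~$E$.

  At~$b\in B\cap E$ write~$tv=\hat x+ty+\dots$. Transversality means that~$y\notin\hat T_x$. If~$\sigma$ satisfies \eqref{equation:stalk}, then~$\sigma(v)=\sigma_0(y)+O(t)$, so~$v$ maps~$\cK$ onto~$\cO_B$. If~$\sigma(v)=0$, then~$\sigma_1(\hat x)=-\sigma_0(y)$. So the kernel consists of the~1-forms on~$\PP(V)$ along~$B$ with at most a simple pole, whose residue kills~$\hat T_x$ and~$y$.

  This is~$\Omega_{\Bl(X,L)}|_B$. Indeed, let~$z_1,z_2,\dots$ be local equations of~$X$ such that~$z_1$ defines~$E$ near~$b$. Then~$\Omega_{\Bl(X,L)}$ is obtained from~$\beta^*\Omega_{\PP(V)}$ by adjoining the forms~$d(z_j/z_1)=z_1^{-1}\bigl(dz_j-(z_j/z_1)dz_1\bigr)$.
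\end{proof}

\subsection{Leading terms in positive characteristic}
Let~$\kk$ be algebraically closed of characteristic~$p$, and let~$q>1$ be a power of~$p$. For a vector bundle~$\cK$ of rank~$N$, let~$\mathrm{T}^\bullet\cK$ be the quotient of~$\Sym^\bullet\cK$ by the~$q$th powers of local sections of~$\cK$. Its graded pieces are locally free, and multiplication gives perfect pairings
\begin{equation}
  \label{equation:pairing}
  \mathrm{T}^j\cK\otimes\mathrm{T}^{N(q-1)-j}\cK\to\mathrm{T}^{N(q-1)}\cK\cong(\det\cK)^{q-1}.
\end{equation}
For an ideal~$\mathfrak{m}$ we write~$\mathfrak{m}^{[q]}$ for the ideal generated by the~$q$th powers of its elements.

\begin{lemma}
  \label{lemma:leading-term}
  Let~$(X,L)$ and~$(B,S,Z)$ be defined over~$\kk$ and satisfy~\ref{condition:poles} and~\ref{condition:jets}. Let~$g\in\Sym^dW$ have multiplicity at least~$d-e$ along~$X$. Assume that~$g\notin\mathfrak{m}_{v(b_0)}^{[q]}$ for some~$b_0\in B$ with~$Z_{b_0}=\emptyset$. Then for some~$j$ the bundle
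  \begin{equation}
    \mathrm{T}^j\cK\otimes S^{-d}\otimes\cO_B\Bigl(e\sum_b|Z_b|\,b\Bigr)
  \end{equation}
  has a nonzero section.
\end{lemma}

\begin{proof}
  Expand~$g(v+w)$ as a polynomial in~$w\in V$, over the function field of~$B$, and reduce modulo the~$q$th powers of the coordinates of~$w$. The result is nonzero, because it is nonzero at~$b_0$. Its lowest nonzero homogeneous part~$g_j$ is a rational section of~$\mathrm{T}^j\cK\otimes S^{-d}$, regular wherever~$Z_b=\emptyset$. We have to bound its pole at a point~$b$ with~$Z_b=\{x_1,\dots,x_r\}$.

  \emph{Step 1: a chart at infinity.} Choose formal coordinates~$u_i=(u_{i1},\dots,u_{in})$ on~$X$ at~$x_i$, and a formal lift~$\phi_i(u_i)\in V$ of the embedding, with~$\phi_i(0)=\hat x_i$. By~\ref{condition:jets} we can write~$V=\bigoplus_i\hat T_{x_i}\oplus V'$. For~$y\in V'$ put
  \begin{equation}
    \Psi(\tau,u,y):=\sum_{i=1}^r\frac{\phi_i(u_i)}{\tau_i}+y.
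  \end{equation}
  The assumption on the multiplicity says that~$g(\phi_i(u_i)+w)$ has order at least~$d-e$ in~$w$. By homogeneity, $g(\lambda\phi_i(u_i)+w)$ has degree at most~$e$ in~$\lambda$. Applying this for each~$i$ gives
  \begin{equation}
    \label{equation:regular}
    (\tau_1\cdots\tau_r)^e\,g(\Psi(\tau,u,y))\in\kk[[u]][\tau,y].
  \end{equation}

  \emph{Step 2: lifting~$v$ to the chart.} The map~$(c,u,y')\mapsto\sum_ic_i\phi_i(u_i)+y'$ has invertible differential at~$c_i=1$, $u=0$, $y'=0$. By~\ref{condition:poles} we can therefore solve
  \begin{equation}
    tv(t)=\sum_ic_i(t)\phi_i(u_i(t))+y'(t)
  \end{equation}
  in power series with~$c_i(0)=1$, $u_i(0)=0$ and~$y'(0)=0$. Setting~$\tau_i(t):=t/c_i(t)$ and~$y(t):=y'(t)/t$ gives a~$\kk[[t]]$-valued point~$\gamma=(\tau,u,y)$ with~$\Psi(\gamma)=v$.

  The columns of the Jacobian matrix of~$\Psi$ at~$\gamma$ are
  \begin{equation}
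    -\frac{\phi_i(u_i(t))}{\tau_i(t)^2},\qquad\frac{\partial_\alpha\phi_i(u_i(t))}{\tau_i(t)},\qquad\text{a basis of }V'.
  \end{equation}
  They lie in the lattice generated by~$V[[t]]$, the~$t^{-1}\hat T_{x_i}$ and the~$t^{-2}\hat x_i$. They form a basis of it, because both their span and this lattice contain~$V[[t]]$ with colength~$(n+2)r$. By \eqref{equation:stalk} this lattice is the completed stalk of~$\cK^\vee$.

  \emph{Step 3: the pole of~$g_j$.} Introduce~$N$ variables~$z$ and substitute~$w=\Psi(\gamma+z)-v$. This is a formal change of coordinates over~$\kk((t))$. It preserves the maximal ideal~$\mathfrak{m}$, its powers, and~$\mathfrak{m}^{[q]}$. By step~2, the variables~$z$ agree to first order with a basis of the completed stalk of~$\cK$.

  Evaluating \eqref{equation:regular} at~$\gamma+z$ gives an element of~$\kk[[t,z]]$. It is the product of~$g(v+w)$ with a unit of~$\kk((t))[[z]]$ whose constant term is~$\prod_i\tau_i(t)^e$. Hence its lowest homogeneous part modulo~$\mathfrak{m}^{[q]}$ is~$\prod_i\tau_i(t)^e\cdot g_j$. So~$t^{er}g_j$ is regular at~$b$, as required.
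\end{proof}

We will use the theorem that klt pairs are of strongly F-regular type \cite{takagi}, in the following form given by Fedder's criterion. Let~$f$ be a complex polynomial whose log canonical threshold at a point~$y$ is greater than~$1/m$. Spread out~$f$ and~$y$ over a finitely generated~$\mathbb{Z}$-algebra. Then at every closed point of a dense open subset of the base,
\begin{equation}
  \label{equation:fedder}
  f^{\lceil(q-1)/m\rceil}\notin\mathfrak{m}_y^{[q]}
\end{equation}
for all large powers~$q$ of the residue characteristic.

\begin{proof}[Proof of proposition~\ref{proposition:criterion}]
  Suppose that~$\Bl(X,L)$ is log Fano. Add to the boundary a small multiple of~$E$, and then a general ample~$\mathbb{Q}$-divisor. This gives a klt boundary~$\Delta\sim_{\mathbb{Q}}-\mathrm{K}$ in which~$E$ has coefficient~$\epsilon>0$. Write~$\beta_*\Delta=\frac1m\operatorname{div}(f)$. Since~$\mathrm{K}+\Delta$ is the pullback of~$\mathrm{K}_{\PP(V)}+\beta_*\Delta$, we have
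  \begin{equation}
    \deg f=mN,\qquad\operatorname{mult}_Xf=m(N-n-2+\epsilon),
  \end{equation}
  and~$f$ has log canonical threshold greater than~$1/m$ at every point of~$V\setminus\{0\}$.

  Let~$(B,S,Z)$ be an obstruction. The section~$v$ has a pole, so it is nonzero, and we can choose~$b_0$ with~$Z_{b_0}=\emptyset$ and~$v(b_0)\neq0$. Fix a rational number~$0<\eta<\epsilon/N$. By~\ref{condition:nef} we have~$\deg\cK\geq0$, and the twist of~$\cK$ by a~$\mathbb{Q}$-divisor of degree~$\eta$ is ample.

  Spread out all these data, and pass to a geometric fibre over a general closed point of the base. Conditions~\ref{condition:poles} and~\ref{condition:jets}, the lower bound for the multiplicity of~$f$, and the ampleness of the twist are preserved. Tensor products of ample bundles are ample in any characteristic \cite{barton}. So if a line bundle~$Q$ receives a nonzero morphism from~$\Sym^i\cK$, then
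  \begin{equation}
    \label{equation:lower-bound}
    \deg Q\geq-i\eta.
  \end{equation}

  Choose~$q$ as in \eqref{equation:fedder} for~$y=v(b_0)$, and put~$a:=\lceil(q-1)/m\rceil$. Apply lemma~\ref{lemma:leading-term} to~$g=f^a$, with~$d=amN$ and~$e=am(n+2-\epsilon)$. By \eqref{equation:degree} we obtain a nonzero section of~$\mathrm{T}^j\cK\otimes Q_0$, where~$Q_0$ is a line bundle of degree~$-am(\deg\cK+\epsilon|Z|)$. By \eqref{equation:pairing} it defines a nonzero morphism
  \begin{equation}
    \Sym^{N(q-1)-j}\cK\to Q:=(\det\cK)^{q-1}\otimes Q_0.
  \end{equation}
  As~$am\geq q-1$, we find
  \begin{equation}
    \deg Q=(q-1-am)\deg\cK-am\epsilon|Z|\leq-(q-1)\epsilon<-N(q-1)\eta.
  \end{equation}
  This contradicts \eqref{equation:lower-bound}.
\end{proof}

\section{Abelian surfaces in \texorpdfstring{$\PP^7$}{P7}}
\label{section:abelian}
Let~$A$ be an abelian surface of Picard rank one, and~$M$ an ample line bundle with~$\mathrm{h}^0(M)=2$. Write~$\hat A:=\Pic^0(A)$. In this section we prove the following.

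\begin{proposition}
  \label{proposition:base}
  Let~$\Gamma\subset\hat A$ be a finite subset. There is a triple~$(B,S,Z)$ on~$A$ which satisfies~\ref{condition:poles} for~$M^2$, with~$\deg S>0$ and~$|Z_b|\leq1$ for all~$b$, such that
  \begin{enumerate}[label=(\roman*)]
    \item\label{base:first} $\cK_1(M\otimes P)$ is nef for all~$P$ in a dense open subset of~$\hat A$;
    \item\label{base:second} $\cK_2(M^2\otimes R)$ is nef for all~$R\in\Gamma$.
  \end{enumerate}
\end{proposition}

The curve~$B$ will lie in a fibre of the map defined by quadrics through~$A\subset\PP^7$. These quadrics were studied by Barth \cite{barth}. We need them in determinantal form, so we derive what we use.

The class of~$M$ has square~4 in an even lattice, so it generates~$\NS(A)$. Hence every divisor in every pencil~$|M\otimes P|$ is integral, and each pencil has finite base locus. By Reider's theorem \cite{reider}, an ample line bundle of square at least~10 on an abelian surface without elliptic curves is very ample. This applies to all the~$M^2\otimes R$.

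Let~$\cP$ be the normalised Poincar\'e bundle, and~$\cP_x:=\cP|_{\{x\}\times\hat A}$. Let~$U$ be the Fourier--Mukai transform of~$M$. It is a bundle of rank~2 on~$\hat A$, with fibres~$U_P=\HH^0(M\otimes P)$. We use two results of Mukai \cite{mukai}.
\begin{itemize}
  \item The transform is an equivalence. In particular~$\Hom(U,\cP_x)\cong\Hom(M,\cO_x)$ is spanned by the evaluation map~$\ev_x$.
  \item The pullback of~$U$ along the degree~4 isogeny~$A\to\hat A$ defined by~$M$ is~$M^{-1}\oplus M^{-1}$.
\end{itemize}
It follows that~$U$ is slope semistable, and that~$\hat M:=\det U^\vee$ is ample of square~4, so that it generates~$\NS(\hat A)$. The map~$\ev_x$ is surjective outside a finite set, as the pencils~$|M\otimes P|$ are translates of each other.

We will also use the following \cite[theorems~2.4 and~2.5]{pareschi-popa}.

\begin{theorem}[Pareschi--Popa]
  \label{theorem:pareschi-popa}
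  Let~$\cG$ be a vector bundle on~$A$ with~$\HH^{>0}(\cG\otimes P)=0$ for all~$P\in\hat A$. Then~$M\otimes\cG$ is globally generated, and~$\HH^0(M\otimes\cG)$ is spanned by the images of~$\HH^0(M\otimes P)\otimes\HH^0(\cG\otimes P^{-1})$, for~$P$ in any given dense open subset of~$\hat A$.
\end{theorem}

\subsection{A fibration of the blowup}
Put~$V:=\HH^0(M^2)^\vee$, which has dimension~8, and let~$\iota$ be the inversion of~$\hat A$. A vector~$v\in V$ defines a bilinear form~$(\psi,\psi')\mapsto v(\psi\psi')$ on~$U_P\times U_{-P}$. These forms give a morphism
\begin{equation}
  h_v\colon\iota^*U\to U^\vee.
\end{equation}
The map~$v\mapsto h_v$ is injective by theorem~\ref{theorem:pareschi-popa}. If~$v$ lies on the line~$x\in A$, then~$h_v$ is a multiple of
\begin{equation}
  h_x\colon\iota^*U\xrightarrow{\iota^*\ev_x}\cP_x^{-1}\xrightarrow{\ev_x^\vee}U^\vee.
\end{equation}
The determinant~$\delta(v):=\det h_v$ is a section of~$\Theta:=\hat M\otimes\iota^*\hat M$, depending quadratically on~$v$.

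\begin{lemma}
  \label{lemma:fibration}
  The zero scheme of~$\delta$ in~$\PP(V)$ is~$A$. The resulting morphism~$\chi\colon\Bl(A,M^2)\to|\Theta|$ has positive-dimensional fibres, and~$\chi^*\cO(1)\cong\cO(2H-E)$.
\end{lemma}

\begin{proof}
  Suppose that~$v\neq0$ and~$\delta(v)=0$. Then~$h_v$ factors through a line bundle, the double dual of its image. If this line bundle has class~$j\hat M$, semistability of~$U$ gives~$-\frac12\leq j\leq\frac12$. So it is~$\cP_x^{-1}$ for some~$x\in A$. Since~$\Hom(U,\cP_x)$ is one-dimensional, $h_v$ is a multiple of~$h_x$, and~$v$ lies on the line~$x$.

  Next let~$w\in V$ lie in the kernel of the differential of~$\delta$ at a vector on the line~$x$. The kernel of~$h_x$ is a line bundle of class~$-\hat M$. The condition on~$w$ says that~$h_w$ maps it into the saturated subsheaf~$\cP_x^{-1}\subset U^\vee$. Now~$\Hom(\ker h_x,\cP_x^{-1})$ has dimension~2. If~$h_w$ vanishes on~$\ker h_x$, then it factors through~$\iota^*\ev_x$ and is a multiple of~$h_x$. So the kernel of the differential has dimension at most~3, and equals~$\hat T_x$. This proves the first statement, and the existence of~$\chi$ with~$\chi^*\cO(1)\cong\cO(2H-E)$.

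  The forms at~$P$ and~$-P$ are transposes of each other, so the image of~$\chi$ consists of~$\iota$-invariant divisors. As~$\Theta$ is very ample, $\iota$ acts nontrivially on~$|\Theta|\cong\PP^7$. Hence the image of the sevenfold~$\Bl(A,M^2)$ has dimension at most~6.
\end{proof}

\subsection{Spectral curves}
Let~$C_v\subset\hat A$ be the divisor of~$\delta(v)$. If~$h_v$ has rank one at~$P$, let~$\psi_P\in U_P$ span the left kernel of the form on~$U_P\times U_{-P}$. The right kernel is then spanned by~$\psi_{-P}$. For~$R\in\hat A$ let~$\iota_R$ be the involution~$P\mapsto R-P$.

\begin{lemma}
  \label{lemma:general}
  Let~$R\neq0$. For general~$v$, the divisor~$C_v$ is smooth and connected, and meets~$\iota_R(C_v)$ transversally.
\end{lemma}

\begin{proof}
  Because all divisors in the pencils are integral, the multiplication map~$U_P\otimes U_{-P}\to\HH^0(M^2)$ is injective if~$2P\neq0$. If~$2P=0$ it is injective on~$\Sym^2U_P$. In both cases the general form is nondegenerate, so a general~$C_v$ avoids any given finite set.

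  Away from~$\hat A[2]$ the sections~$h_v$ generate~$\iota^*U^\vee\otimes U^\vee$. By Bertini's theorem a general~$h_v$ has rank at least one everywhere, and~$C_v$ is smooth. It is connected because it is ample.

  Consider the scheme of pairs~$(v,P)$ with~$P\in C_v$ and~$R-P\in C_v$. Restrict to the open subset where~$2P\neq R$ and~$h_v$ has rank one at both points. The differentials in~$v$ of the two equations are, up to nonzero scalars,
  \begin{equation}
    \psi_P\psi_{-P}\quad\text{and}\quad\psi_{R-P}\psi_{P-R}\quad\text{in }\HH^0(M^2).
  \end{equation}
  If they were proportional, comparing components of their divisors would give~$R-P=\pm P$, which is excluded. So this open subset is smooth of dimension~$\dim V$. Its fibre over a general~$v$ is therefore finite and reduced, and this fibre is all of~$C_v\cap\iota_R(C_v)$.
\end{proof}

\begin{lemma}
  \label{lemma:span}
  Let~$R\neq0$. Assume that~$C_v$ is smooth and meets~$\iota_R(C_v)$ transversally. Then the products~$\psi_P\psi_{R-P}$, for~$P\in C_v\cap\iota_R(C_v)$, span~$\HH^0(M^2\otimes R)$.
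\end{lemma}

\begin{proof}
  As~$C_v$ is smooth, the cokernel~$\xi$ of~$h_v$ is a line bundle on~$C_v$, whose fibre at~$P$ is dual to~$\mathbb{C}\psi_P$. Tensoring its resolution with the pullback along~$\iota_R$ gives an exact sequence
  \begin{equation}
    0\to\cF_2\to\cF_1\oplus\iota_R^*\cF_1\to U^\vee\otimes\iota_R^*U^\vee\to\xi\otimes\iota_R^*\xi\to0,
  \end{equation}
  where~$\cF_1:=U^\vee\otimes\iota_R^*\iota^*U$ and~$\cF_2:=\iota^*U\otimes\iota_R^*\iota^*U$. The bundle~$\iota_R^*\iota^*U$ is the transform of~$M\otimes R^{-1}$, so
  \begin{equation}
    \HH^0(\cF_1)\cong\Hom(M,M\otimes R^{-1})=0.
  \end{equation}
  Moreover~$\HH^1(\cF_2)=0$, since~$\cF_2$ pulls back along an isogeny to a sum of anti-ample line bundles. Hence~$\HH^0(U^\vee\otimes\iota_R^*U^\vee)\to\HH^0(\xi\otimes\iota_R^*\xi)$ is injective.

  A linear form~$w$ on~$\HH^0(M^2\otimes R)$ defines, by multiplication of sections, a section of~$U^\vee\otimes\iota_R^*U^\vee$. Its image in~$\xi\otimes\iota_R^*\xi$ has the value~$w(\psi_P\psi_{R-P})$ at~$P$. If all these values vanish, then so does the section, and~$w=0$ by theorem~\ref{theorem:pareschi-popa}.
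\end{proof}

\subsection{Nefness}

\begin{proof}[Proof of proposition~\ref{proposition:base}]
  Let~$\Phi$ be a connected component of a general fibre of~$\chi$, and let~$C\in|\Theta|$ be its image. By lemma~\ref{lemma:general} we may assume that~$C$ is smooth and connected, and transversal to~$\iota_R(C)$ for all~$R\in\Gamma\setminus\{0\}$. By generic smoothness, $\Phi$ is smooth, has trivial normal bundle, and is transversal to~$E$.

  The canonical divisor of~$\Bl(A,M^2)$ is~$-8H+4E=-4(2H-E)$, so~$\omega_\Phi$ is trivial and~$\Phi$ is not uniruled. By Miyaoka's generic semipositivity theorem \cite{miyaoka}, $\Omega_\Phi$ is nef on a general complete intersection curve~$B\subset\Phi$ of sufficiently ample divisors. Such a curve is smooth and transversal to~$E$.

  Define~$S$, $Z$ and~$v$ as in lemma~\ref{lemma:euler}. Since~$2H-E$ is trivial on~$B$, we have
  \begin{equation}
    S\cong\cO_B(H),\qquad s:=\deg S>0,\qquad|Z|=2s.
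  \end{equation}
  By that lemma, $\cK_2(M^2)$ is an iterated extension of~$\Omega_\Phi|_B$ and trivial bundles. This proves~\ref{base:second} for~$R=0$.

  The tautological section of~$V\otimes\cO_B(H)$ gives a pairing
  \begin{equation}
    \label{equation:family-pairing}
    (U\boxtimes\cO_B)\otimes(\iota^*U\boxtimes\cO_B)\to\cO_{\hat A}\boxtimes S
  \end{equation}
  on~$\hat A\times B$. Over~$b\notin E$ it degenerates exactly along~$C$, where it has rank one. Over a point~$b$ with~$Z_b=\{x\}$ it is a nonzero multiple of~$\ev_x\otimes\iota^*\ev_x$.

  For~\ref{base:first}, let~$P\notin C$. On~$\{P\}\times B$ the pairing is a generically invertible~$2\times2$ matrix of sections of~$S$. Its adjugate is a generically surjective morphism~$\cO_B^{\oplus2}\to U_P\otimes S$. At a point with~$Z_b=\{x\}$ the matrix is either zero, or of rank one with left kernel~$\ker\ev_x$. In both cases the image of the adjugate lies in~$\ker\ev_x$. So the morphism lands in~$\cK_1(M\otimes P)$, which is therefore nef.

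  It remains to prove~\ref{base:second} for~$R\neq0$. Let~$\cN$ be the left kernel of \eqref{equation:family-pairing} on the smooth surface~$C\times B$. It is a saturated subsheaf of rank one. Hence it is a line bundle, and a subbundle outside a finite set. For every~$P\in C$ we obtain a nonzero morphism
  \begin{equation}
    \cN_P:=\cN|_{\{P\}\times B}\to U_P\otimes\cO_B,
  \end{equation}
  whose image at a general point is spanned by~$\psi_P$. If~$Z_b=\{x\}$, then~$\ev_x$ kills~$\cN$ at the generic point of~$C\times\{b\}$, hence along all of it. So the sections in the image of~$\cN_P$ vanish on~$Z$.

  As~$C$ is connected, the degree~$-a$ of~$\cN_P$ does not depend on~$P$. For general~$P\in C$ the pairing induces a nonzero morphism
  \begin{equation}
    \bigl(U_P\otimes\cO_B/\cN_P\bigr)\otimes\bigl(U_{-P}\otimes\cO_B/\cN_{-P}\bigr)\to S
  \end{equation}
  of line bundles, so~$2a\leq s$. Multiplication of sections now gives
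  \begin{equation}
    \bigoplus_{P\in C\cap\iota_R(C)}\cN_P\otimes\cN_{R-P}\otimes S\to\cK_2(M^2\otimes R).
  \end{equation}
  The summands have degree~$s-2a\geq0$, and the morphism is generically surjective by lemma~\ref{lemma:span}. Hence~$\cK_2(M^2\otimes R)$ is nef.
\end{proof}

\section{Application: varieties containing an abelian surface}
\label{section:containing}
Theorem~\ref{theorem:abelian} follows from proposition~\ref{proposition:criterion} and the next result.

\begin{proposition}
  \label{proposition:containing}
  Let~$X$ be a smooth projective variety with a very ample line bundle~$\cO_X(1)$, and let~$A'\subseteq X$ be an abelian surface of Picard rank one. Then~$(X,\cO_X(4r^2))$ has an obstruction for all~$r\gg0$.
\end{proposition}

\begin{proof}
  Let~$\cI$ be the ideal sheaf of~$A'$, and choose~$c\geq1$ such that~$\cI$ is~$c$-regular. Then~$\cI(c)$ is globally generated. Moreover, for~$j\geq c$ both maps
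  \begin{equation}
    \label{equation:regularity}
    \HH^0(\cI(c))\otimes\HH^0(\cO_X(j-c))\to\HH^0(\cI(j)),\qquad
    \HH^0(\cO_X(j))\to\HH^0(\cO_{A'}(j))
  \end{equation}
  are surjective. Put~$\ell:=2r^2$, and assume that~$\ell>c$.

  \emph{Step 1: the triple.} The line bundle~$\cO_{A'}(1)$ is the pullback of a principal polarisation along an isogeny. The square of a principal polarisation descends along any subgroup of order~2, to a line bundle with two sections; see \cite{birkenhake-lange} for both facts. Composing with multiplication by~$r$ and twisting by an element of~$\Pic^0$, we find a pair~$(A,M)$ as in section~\ref{section:abelian} and an isogeny
  \begin{equation}
    \rho\colon A'\to A,\qquad\rho^*M\cong\cO_{A'}(\ell).
  \end{equation}
  Let~$\Gamma\subset\hat A$ be the kernel of the dual isogeny, and put~$\cG:=\rho_*\cO_{A'}(\ell-c)$. Then
  \begin{equation}
    \label{equation:pushforwards}
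    \rho_*\cO_{A'}(2\ell)\cong\bigoplus_{R\in\Gamma}M^2\otimes R,\qquad
    \rho_*\cO_{A'}(2\ell-c)\cong M\otimes\cG,
  \end{equation}
  and~$\cG$ satisfies the hypothesis of theorem~\ref{theorem:pareschi-popa}.

  Take~$(B,S,Z_A)$ from proposition~\ref{proposition:base}, and let~$Z\subset A'\times B\subseteq X\times B$ be the preimage of~$Z_A$. We write~$\cK_i(j)$ for~$\cK_i(\cO_X(j))$, and~$\cK'_i(j)$ for the analogous bundle formed on~$A'\times B$.

  \emph{Step 2: conditions~\ref{condition:poles} and~\ref{condition:jets}.} Restriction followed by the trace of~$\rho$ gives a map~$\HH^0(\cO_X(2\ell))\to\HH^0(M^2)$. Its transpose sends a nonzero vector on the line~$x\in A$ to a sum of nonzero vectors, one on each line of~$\rho^{-1}(x)$. Applying the transpose to~$v$ proves~\ref{condition:poles}.

  Each nonempty~$Z_b$ is a fibre of~$\rho$. Since~$M\otimes\cG$ is globally generated, the sections of~$\cO_{A'}(2\ell-c)$ take arbitrary values on~$Z_b$, and by \eqref{equation:regularity} so do those of~$\cO_X(2\ell-c)$. Multiplying by sections of~$\cI(c)$ we see that
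  \begin{equation}
    \label{equation:conormal}
    \HH^0(\cI(2\ell))\to\bigoplus_{x\in Z_b}\mathrm{N}^\vee_{A'/X}(2\ell)|_x
  \end{equation}
  is surjective. The line bundles~$M^2\otimes R$ are very ample, so by \eqref{equation:pushforwards} the sections of~$\cO_{A'}(2\ell)$ have arbitrary~1-jets on~$A'$ along~$Z_b$. Together with \eqref{equation:regularity} and \eqref{equation:conormal} this proves~\ref{condition:jets}.

  \emph{Step 3: nefness on~$A'$.} As~$\rho$ is \'etale, the bundles~$\cK'_i(j)$ can be computed on~$A$ from \eqref{equation:pushforwards}. Thus
  \begin{equation}
    \cK'_2(2\ell)\cong\bigoplus_{R\in\Gamma}\cK_2(M^2\otimes R)
  \end{equation}
  is nef by proposition~\ref{proposition:base}\ref{base:second}. By theorem~\ref{theorem:pareschi-popa} there are finitely many~$P$ in the open set of proposition~\ref{proposition:base}\ref{base: first} such that
  \begin{equation}
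    \bigoplus_P\cK_1(M\otimes P)\otimes\HH^0(\cG\otimes P^{-1})\to\cK_1(M\otimes\cG)\cong\cK'_1(2\ell-c)
  \end{equation}
  is generically surjective. So~$\cK'_1(2\ell-c)$ is nef too.

  \emph{Step 4: nefness on~$X$.} By \eqref{equation:regularity} there is an exact sequence
  \begin{equation}
    0\to\HH^0(\cI(2\ell-c))\otimes S\to\cK_1(2\ell-c)\to\cK'_1(2\ell-c)\to0.
  \end{equation}
  Since~$\deg S>0$, the middle term is nef.

  The restriction map~$\cK_2(2\ell)\to\cK'_2(2\ell)$ is surjective. Indeed, a local section of the target near~$b$ lifts to~$\HH^0(\cO_X(2\ell))\otimes S$. The~1-jet of the lift along~$Z_b\times\{b\}$ is conormal to~$A'\times B$, and can be removed using \eqref{equation:conormal}.

  As~$\cI\cdot\cI_Z\subset\cI_Z^2$, multiplication maps the nef bundle~$\HH^0(\cI(c))\otimes\cK_1(2\ell-c)$ to the kernel of this restriction map. By \eqref{equation:regularity} it does so generically surjectively. So~$\cK_2(2\ell)$ is an extension of nef bundles, which proves~\ref{condition:nef}.
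\end{proof}

\section{Application: arbitrary varieties of dimension at least 4}
\label{section:arbitrary}
A general variety contains no abelian surface, but it always has finite morphisms to projective space. Obstructions can be pulled back along these.

\begin{proposition}
  \label{proposition:cover}
  Suppose that~$(\PP^n,\cO(d))$ has an obstruction. Let~$X$ be a smooth projective variety of dimension~$n$. Let~$G$ be an ample and globally generated line bundle on~$X$, and~$D$ an effective divisor such that~$G(-D)$ is ample. If
  \begin{equation}
    L:=\omega_X\otimes G^{d+n+1}(-D)
  \end{equation}
  is very ample, then~$(X,L)$ has an obstruction.
\end{proposition}

\begin{proof}
  Let~$(B,S,Z_0)$ be an obstruction for~$(\PP^n,\cO(d))$. General sections of~$G$ define a finite flat morphism~$\pi\colon X\to\PP^n$. After composing with a general automorphism of~$\PP^n$, the image of~$Z_0$ in~$\PP^n$ avoids~$\pi(D)$ and the branch divisor. Let~$Z\subset X\times B$ be the preimage of~$Z_0$.

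  Consider the vector bundle~$\cF:=\pi_*(\omega_\pi(-D))$, where~$\omega_\pi=\omega_X\otimes G^{n+1}$. Then~$\pi_*L\cong\cF(d)$. The trace~$\cF\to\cO_{\PP^n}$ gives a map~$\HH^0(X,L)\to\HH^0(\PP^n,\cO(d))$. Over a point outside~$\pi(D)$ and the branch divisor, it is the sum of the values on the fibre, with nonzero weights. As in the previous proof, its transpose carries the section~$v$ for~$Z_0$ to a section satisfying~\ref{condition:poles} for~$Z$.

  By Kodaira vanishing,
  \begin{equation}
    \HH^i(\PP^n,\cF(-i))\cong\HH^i\bigl(X,\omega_X\otimes G^{n+1-i}(-D)\bigr)=0\qquad\text{for }1\leq i\leq n.
  \end{equation}
  So~$\cF$ is~0-regular, and the morphism
  \begin{equation}
    \label{equation:generation}
    \HH^0(\cF)\otimes\cO_{\PP^n}(d)\to\pi_*L
  \end{equation}
  is surjective, both as a morphism of sheaves and on global sections. Since~$\pi$ is \'etale along~$Z$, the~1-jets of~$L$ along~$Z_b$ are those of~$\pi_*L$ along~$(Z_0)_b$, and~$\cK_2(L)\cong\cK_2(\pi_*L)$.

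  The surjectivity of \eqref{equation:generation} on sheaves shows that~\ref{condition:jets} for~$Z_0$ implies~\ref{condition:jets} for~$Z$. Its surjectivity on global sections shows that
  \begin{equation}
    \HH^0(\cF)\otimes\cK_2(\cO_{\PP^n}(d))\to\cK_2(L)
  \end{equation}
  is generically surjective, which proves~\ref{condition:nef}.
\end{proof}

\begin{proof}[Proof of theorem~\ref{theorem:main}]
  Let~$n=\dim X\geq4$. A very general~$(1,5)$-polarised abelian surface has Picard rank one, and by Reider's theorem it embeds in~$\PP^4\subseteq\PP^n$. By proposition~\ref{proposition:containing} there is an integer~$d$ such that~$(\PP^n,\cO(d))$ has an obstruction. Put~$k:=d+n+1$.

  The group~$\Pic(X)/k\Pic(X)$ is finite, because~$\Pic^0(X)$ is divisible and~$\NS(X)$ is finitely generated. Choose effective divisors~$D_1,\dots,D_h$ representing all its elements. Then every line bundle~$\Lambda$ can be written as~$G^k(-D_i)$, for some~$i$ and some line bundle~$G$.

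  Let~$\Lambda_0$ be a high power of a very ample line bundle~$\cO_X(1)$, and suppose that~$\Lambda\otimes\Lambda_0^{-1}$ is nef. If the power is high enough in terms of~$k$ and the~$D_i$, then the line bundles
  \begin{equation}
    G,\qquad G(-D_i),\qquad G\otimes\omega_X^{-1}\otimes\cO_X(-n),\qquad\Lambda\otimes\cO_X(-n-1)
  \end{equation}
  are all ample. By Kodaira vanishing, $G$ and~$\omega_X\otimes\Lambda\otimes\cO_X(-1)$ are then~0-regular. So~$G$ is globally generated and~$\omega_X\otimes\Lambda$ is very ample. The theorem now follows from propositions~\ref{proposition:cover} and~\ref{proposition:criterion}.
\end{proof}

\begin{proof}[Proof of corollary~\ref{corollary:no-flips}]
  A projective variety~$Y$ is log Fano if and only if it has a big klt boundary~$\Delta$ with~$\mathrm{K}_Y+\Delta\sim_{\mathbb{Q}}0$. This holds for a klt weak Fano variety. The pushforward of such a boundary under a birational contraction has the same properties. The image of a log Fano variety under a surjective morphism to a normal variety is log Fano by \cite{fujino-gongyo}. In either case~$\Bl(X,L)$ would be log Fano, contradicting theorem~\ref{theorem:main} or theorem~\ref{theorem:abelian}.
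\end{proof}

\end{document}
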